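\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}
\title{The order of sampling discretization in Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many equally weighted points are needed to discretize an Orlicz norm on an $N$-dimensional space satisfying $\|f\|_\infty\le\sqrt{BN}\|f\|_2$. For three classes of Orlicz functions we find the exact order, with no logarithmic loss. For $L^p(\log L)^\alpha$, $\alpha\ge0$, it is $BN$ if $1\le p<2$ and $(BN)^{p/2}(\log 2BN)^\alpha$ if $p\ge2$. For every Orlicz function with the $\Delta_2$-condition and fixed $B$, we find the order up to one logarithm.
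\end{abstract}

\maketitle

\section{Introduction}

Consider a compact set $\Omega$ with a Borel probability measure $\mu$, and a real or complex $N$-dimensional space $X_N\subset C(\Omega)$ satisfying the Nikolskii inequality
\begin{equation}\label{Nik}
\|f\|_\infty\le H\|f\|_2\quad\forall f\in X_N,\qquad H^2=BN,\quad B\ge1.
\end{equation}
Throughout, $\Phi(0)=0$ and, for some $q\ge3$,
\begin{equation}\label{Phi}
\Phi(t)/t\ \text{ is nondecreasing},\qquad \Phi(t)/t^q\ \text{ is nonincreasing},\qquad \Phi(1)=1.
\end{equation}
The last condition is only a normalization, achieved by passing to $\Phi(ct)$. Put $\|f\|_\Phi=\inf\{\lambda>0:\int\Phi(|f|/\lambda)\,d\mu\le1\}$. For a sample ${\bf x}=(\xi_1,\dots,\xi_m)\in\Omega^m$, with repetitions allowed, $\|f\|_{\Phi,{\bf x}}$ denotes the same functional for the measure $\frac1m\sum_j\delta_{\xi_j}$. We look for short samples with
\begin{equation}\label{disc}
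(1-\varepsilon)\|f\|_\Phi\le\|f\|_{\Phi,{\bf x}}\le(1+\varepsilon)\|f\|_\Phi\quad\forall f\in X_N.
\end{equation}

\vskip .1in\noindent{\bf Earlier results.}
Kosov and Tikhonov \cite[Theorem 1.1]{KT} proved that, if $\Phi(t)/t^p$ is nondecreasing, then \eqref{disc} can be achieved with
\begin{equation}\label{KT}
m\le C_{\Phi,\varepsilon}\,\Phi\bigl(H^{2/\min\{p,2\}}\bigr)(\log 2H^2)^3 .
\end{equation}
For pure powers $\Phi(t)=t^p$ the logarithms are now known to be unnecessary. The case $p=2$ rests on the theorem of Marcus, Spielman and Srivastava \cite{MSS}. Dai and Kosov obtained $O(H^2)$ points for $p\le2$ in \cite{DK1} and $O(H^p)$ points for $p>2$ in \cite{DK2}. For discretization with weights, see Reis and Rothvoss \cite{RR} for $p=1$ and Pellegrino and Teixeira \cite{PT} for $p>2$. For general Orlicz norms we know of no improvement of \eqref{KT}.

\vskip .1in\noindent{\bf The number of points for a general Orlicz norm.}
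For $t\ge1$ let
$$
\Psi(t)=t^2\min_{1\le u\le t}\frac{\Phi(u)}{u^2},\qquad \rho(t)=\max_{1\le u\le t}\frac{\Phi(u)}{\Psi(u)} .
$$
The function $\Psi$ is continuous, $\Psi(t)\le\min\{\Phi(t),t^2\}$, and $\Psi(st)\ge s\Psi(t)$ for $s\ge1$. Define
$$
t_H=\Psi^{-1}(H^2),\qquad \m=H^2\rho(t_H).
$$

\begin{theorem}\label{T1}
Let $\Phi$ satisfy \eqref{Phi} and let $\varepsilon\in(0,1/2]$.

{\rm(a)} For every $X_N$ satisfying \eqref{Nik} and every
$$
m\ge C(q)\,\varepsilon^{-4(q+3)}\,\m\log(2\m/H^2)
$$
there is a sample of $m$ points satisfying \eqref{disc}.

{\rm(b)} For all $N\ge2$ and $B\ge1$ there is a space $X_N$ satisfying \eqref{Nik} for which \eqref{disc} with $\varepsilon=1/2$ forces
$m\ge c(q)\max\{\m/B,\ H^2,\ \Phi(H)\}$.
\end{theorem}

Part (a) always improves \eqref{KT}. Indeed, with $p_*=\min\{p,2\}$ we have $\Psi(t)\ge t^{p_*}$. Hence, for $r=H^2/\Psi(t)\ge1$, we get $r\Phi(t)\le\Phi(r^{1/p_*}t)\le\Phi(H^{2/p_*})$, that is, $\m\le\Phi(H^{2/p_*})$. The gain can be a power of $H$. For $\Phi(t)=\min\{t^3,Ht\}$ one has $\m=H^{5/2}$, while $\Phi(H^{2/p_*})=H^3$ and $\Phi(H)=H^2$.

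\vskip .1in\noindent{\bf The exact order.}
Our main result removes the remaining logarithm for three classes of functions. A function is almost increasing (decreasing) if it is within a constant factor of a nondecreasing (nonincreasing) one.

\begin{theorem}\label{T2}
Let $\Phi$ satisfy \eqref{Phi}, and let $\omega(t)=\Phi(t)/t^2$ satisfy one of the following conditions on $[2,\infty)$:
\begin{itemize}
\item[(i)] $\omega$ is almost decreasing;
\item[(ii)] $\omega(t)t^{-a}$ is almost increasing for some $a>0$;
\item[(iii)] $\omega(t)(\log t)^{-a}$ is almost increasing and $\omega(t)(\log t)^{-b}$ is almost decreasing for some $0<a\le b$.
\end{itemize}
Then for every $\varepsilon\in(0,1/2]$, every $X_N$ satisfying \eqref{Nik}, and every
$$
m\ge C_\Phi\,\varepsilon^{-4(q+3)}\max\{H^2,\Phi(H)\}
$$
there is a sample of $m$ points satisfying \eqref{disc}. By Theorem \ref{T1}{\rm(b)}, the order $\max\{H^2,\Phi(H)\}$ is optimal for all $N\ge2$ and $B\ge1$.
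\end{theorem}

\begin{example}
The model functions of \cite{KT} are
$$
t^p\,\frac{(\log(e+t))^\alpha}{(\log(e+1/t))^\beta},\qquad p\ge1,\quad \alpha,\beta\ge0 .
$$
Theorem \ref{T2} covers all of them. The exact order of the number of points is
$$
BN\quad(1\le p<2),\qquad\qquad (BN)^{p/2}(\log 2BN)^\alpha\quad(p\ge2).
$$
The bound \eqref{KT} is larger by $(\log2BN)^{\alpha+3}$ and by $(\log 2BN)^3$, respectively.
\end{example}

We do not know whether the logarithm in Theorem \ref{T1}(a) can be removed for every $\Phi$, and we do not claim that the power of $\varepsilon$ is optimal.

The proofs halve a large sample repeatedly, with signs given by the Lov\'asz local lemma, as in \cite{DK1,DK2}. For Theorem \ref{T1}(a) we adapt the penalized integer approximation and the rounding of odd coefficients from \cite{DK1}, and the truncation of layers from \cite{PT}. Case (ii) then follows quickly from a lemma of \cite{DK2}. Most of the new work is in case (iii), the transition from $p=2$ to $p>2$ that motivated \cite{KT}. There the first method loses a factor $\log\log H$, and the second needs a power gap above $2$. We treat this case by splitting the space into a part with small leverage scores and a part without small coherent sets of points.

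\vskip .1in\noindent{\bf Structure of the paper and notation.}
Section \ref{S2} collects the tools. Theorem \ref{T1}(a) is proved in Section \ref{S3}, Theorem \ref{T2} in Section \ref{S4}, and Theorem \ref{T1}(b) in Section \ref{S5}.

We work over $\mathbb C$, since complexification preserves \eqref{Nik}. The Euclidean norm is $|\cdot|$ and the operator norm is $\|\cdot\|$. For a matrix $A$, we write $A_T$ for the rows indexed by $T$ and $A_{TT}$ for a principal submatrix. Logarithms are natural. The letters $g,h$ always denote integer powers of $2$. Constants $C,c$ may depend on $q$, and in Section \ref{S4} also on the exponents and constants in (i)--(iii).

\section{Preliminaries: dictionaries and signs}\label{S2}

\subsection{Dictionaries}
A {\it dictionary} is a countably supported function $w\colon\mathbb C^m\setminus\{0\}\to[0,1]$ with $\sum_{v:\,v_j\ne0}w(v)\le1$ for each $j$. A {\it $w$-decomposition} of $u$ is a representation $u=v_1+\dots+v_k$, $k\ge0$, with disjoint supports. Its {\it length} is $k$ and its {\it cost} is $\sum_i\log(1/w(v_i))$. Put
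$$
\kappa^\tau_w(y)=\inf\bigl(\text{length}+\text{cost}+\#\{j:|y_j-u_j|>\tau\}\bigr),\qquad \kappa_w=\kappa_w^{30},
$$
where the infimum is over all $u$ and their $w$-decompositions. Dictionaries can be mixed:
\begin{equation}\label{mix}
w=\sum_{i\ge1}2^{-i}w_i\quad\Longrightarrow\quad \kappa_w\le(1+i)\kappa_{w_i}.
\end{equation}

\begin{lemma}\label{glue}
Let $\mathcal V$ be a countable set of objects $v$ with nonempty supports $s(v)\subset\{1,\dots,m\}$ and weights $w(v)>0$ such that $\sum_{v:\,j\in s(v)}w(v)\le1$ for each $j$. Join two objects if their supports meet. To every finite connected $\mathcal C\subset\mathcal V$ assign a vector $F(\mathcal C)$ supported in $s(\mathcal C)=\bigcup_{v\in\mathcal C}s(v)$. Let $\theta\in(0,1]$.

Then there is a dictionary such that, for every finite $\mathcal F\subset\mathcal V$, the sum of $F(\mathcal C)$ over the components $\mathcal C$ of $\mathcal F$ has a decomposition of length at most $|\mathcal F|$ and cost at most
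$$
\sum_{v\in\mathcal F}\Bigl(\log\frac1{\theta w(v)}+\theta|s(v)|\Bigr).
$$
\end{lemma}

\begin{proof}
Select each $v$ independently with probability $1-e^{-\theta w(v)}$. A connected set $\mathcal C$ is a component of the selected family with probability at least $e^{-\theta|s(\mathcal C)|}\prod_{v\in\mathcal C}\theta w(v)$. These events are disjoint for distinct sets $\mathcal C$ whose supports contain a given $j$. Give each vector $u\ne0$ the sum of these probabilities over all $\mathcal C$ with $F(\mathcal C)=u$.
\end{proof}

The truncation in the next lemma is borrowed from \cite{PT}.

\begin{lemma}\label{layers}
Let $w_0,\dots,w_{r_*}$ be dictionaries, $\Delta_0\ge2$, and $\Delta_{r+1}\ge2\Delta_r$. There is a dictionary $w$ with the following property. Suppose that $u=\sum_{r\le r_*}u_r$, where $u_r$ has a $w_r$-decomposition of length at most $k_r$ and cost at most $b_r$, and $|\supp u_r|\le\Delta_rk_r$. Then
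$$
\kappa^1_w(u)\le\sum_{r\le r_*}\Bigl(b_r+C(r+1)k_r\log\Delta_r+\Delta_r^{-1}\#\{j:|u_j|>4^{-r-2}\}\Bigr).
$$
\end{lemma}

\begin{proof}
Let $\bar u_{r_*+1}=0$. Obtain $\bar u_r$ from $\bar u_{r+1}+u_r$ by deleting the entries of modulus at most $4^{-r}/2$. Then $\|\bar u_0-u\|_\infty\le1$. If $j\in\supp\bar u_{r+1}$ lies outside the supports of $u_0,\dots,u_r$, then $|u_j|>\frac23\cdot4^{-r-1}/2>4^{-r-2}$. Hence
$$
|\supp\bar u_{r+1}|+|\supp u_r|\le\#\{j:|u_j|>4^{-r-2}\}+2\sum_{i\le r}\Delta_ik_i=:S_r .
$$
Given the dictionary for $\bar u_{r+1}$, apply Lemma \ref{glue} to its disjoint union with $w_r$, with the weights halved and $\theta=1/\Delta_r$. Here $F(\mathcal C)$ is the truncated sum of the vectors in $\mathcal C$. This gives a decomposition of $\bar u_r$ of length at most $\sum_{i\ge r}k_i$, and the cost grows by at most $b_r+\log(2\Delta_r)\sum_{i\ge r}k_i+S_r/\Delta_r$. Now sum over $r$.
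\end{proof}

\subsection{Known results}

\begin{lemma}[{\cite[Lemma 3.1]{DK2}}]\label{LLL}
Let $m$ be even, $L\ge2$, and let $w$ be a dictionary of real vectors. There are signs $s_j$ with $\sum_js_j=0$ such that, whenever $w(v)>0$,
$$
\Bigl|\sum_js_jv_j\Bigr|\le2|v|\Bigl(\log\frac{32L}{w(v)}+\frac{|\supp v|}{4L}\Bigr)^{1/2}.
$$
\end{lemma}

\begin{lemma}[{\cite[Lemma 3.4]{DK1}}]\label{sparse}
Let $W$ be a rectangular matrix with nonnegative entries and with row and column sums at most $P$, and let $0<\delta\le P$. There is a matrix $W'$ with $\|W-W'\|\le\delta$ and with at most $C(P/\delta)^2$ nonzero entries in each row and column.
\end{lemma}

\begin{lemma}[{\cite[Lemma 4.2]{DK2}}]\label{DK}
Let $q>2$, $K\ge2$, $\delta\in(0,1/8)$, let $r\ge2$ be an integer, and let $a_1,\dots,a_m$ be real vectors of norm at most $1$. There are real $m\times m$ matrices $M_0,\dots,M_{r-1}$ with the following property. If $|x|\le1$ and $\sum_j|\langle a_j,x\rangle|^q\le K$, then for some $z_\nu\in\mathbb Z^m$
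\begin{gather*}
\max_j\Bigl|\langle a_j,x\rangle-\sum_\nu(M_\nu z_\nu)_j\Bigr|\le(r+3)\delta,\\
\sum_\nu\|z_\nu\|_1\log(2+\sigma_\nu)\le C(q,r)\,\delta^{-2-2/r}\log(2K/\delta).
\end{gather*}
Here $\sigma_\nu$ is the largest number of nonzero entries in a row or column of $M_\nu$.
\end{lemma}

The last statement combines the Bednorz--Lata{\l}a theorem \cite{BL} with the majorizing measure theorem \cite{Tal}.

\begin{lemma}\label{BLT}
Let $\mathcal E\subset\mathbb R^m$ be bounded and let $s_j$ be independent uniform signs. There are sets $\mathcal T_n\subset\mathbb R^m$, $|\mathcal T_n|\le2^{2^n}$, such that every $t\in\mathcal E$ can be written as $t'+t''$ with
$$
\|t''\|_1+\sum_{n\ge0}2^{n/2}\operatorname{dist}(t',\mathcal T_n)\le C\,\E\sup_{u\in\mathcal E}\sum_js_ju_j .
$$
\end{lemma}

\section{Discretization for a general function $\Phi$}\label{S3}

\subsection{A dictionary for a frame}
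Let $A$ be a matrix with $m$ rows, each of norm at most $1$, and $\|A\|^2\le L$, where $L\ge2$. List the vectors $A^*e_j$ and $\mathrm iA^*e_j$ as $b_1,\dots,b_{2m}$. Following \cite{DK1}, put $\|n\|_*=\sum_i|n_i|^{1/2}$ and
$$
J_x(h)=\min_{n\in\mathbb Z^{2m}}\Bigl(\Bigl|x-h\sum_in_ib_i\Bigr|^2+h^2\|n\|_*\Bigr),\qquad D_x(h)=J_x(h)-J_x(h/2).
$$
If $n$ is a minimizer for $J_x(h)$, testing $J_x(h/2)$ with $2n$ gives
\begin{equation}\label{D}
h^2\|n\|_*\le2D_x(h),\qquad\text{and so}\qquad D_x\ge0,\quad \sum_{h\le g}D_x(h)\le J_x(g)\le|x|^2 .
\end{equation}
Let $y=Ax$ and $T\subset\{1,\dots,m\}$. Then $|x-L^{-1}A^*(y1_T)|^2\le|x|^2-L^{-1}|y1_T|^2$. Round the real and imaginary parts of $y1_T/(Lh)$ to adjacent integers, independently and without bias. The rounding of a real number $\zeta$ has variance and moment of order $1/2$ at most $\min\{|\zeta|,|\zeta|^{1/2}\}$. Therefore
\begin{equation}\label{J}
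J_x(h)\le|x|^2-\frac1L\sum_{j\in T}|y_j|^2+4h^2\sum_{j\in T}\min\Bigl\{\frac{|y_j|}{Lh},\Bigl(\frac{|y_j|}{Lh}\Bigr)^{1/2}\Bigr\}.
\end{equation}

\begin{proposition}\label{frame}
For any prescribed bounded range of the vectors $x/h$ there is a dictionary $w$ such that, with $y=Ax$,
$$
\kappa^4_w(y/h)\le\frac{C\log L}{h^2}\sum_{i\ge0}2^{-i}D_x(2^{-i}h)+\frac CL\sum_j\min\{1,|y_j/h|^{q+2}\}.
$$
The constant does not depend on the range.
\end{proposition}

\begin{proof}
By homogeneity let $h=1$. Take a minimizer $n$ and put $x'=x-\sum_in_ib_i$, $R=Ax'$. Comparison with $n\pm e_i$ gives $\|R\|_\infty\le2$. Next, $J_x(2^{-i})\le J_{x'}(2^{-i})+\|n\|_*$. Applying \eqref{J} to $x'$ with $T=\{j:|R_j|>2^{3-i}\}$, we obtain
\begin{equation}\label{res}
\#\{j:|R_j|>2^{3-i}\}\le L4^i\bigl(J_x(1)-J_x(2^{-i})\bigr).
\end{equation}

The matrix $W_{ji}=|(Ab_i)_j|^2$ has row and column sums at most $2L$. Let $W^{(r)}$ be given by Lemma \ref{sparse} with $\delta=16^{-r}$. Let $O_r(i)$ be the support of its $i$th column, together with the index $j$ from which $b_i$ arises. Put $\Delta_r=CL^24^{(q+2)r}$. Then $|O_r(i)|\le\Delta_r$, and each $j$ lies in at most $\Delta_r$ of these sets.

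Put $n^{(0)}=n$ and $n^{(r+1)}=(n^{(r)}-\sigma^{(r)})/2$. Here $\sigma^{(r)}$ consists of new independent uniform signs on the set $G_r$ of odd entries of $n^{(r)}$, and vanishes elsewhere. Since $\E|n_i^{(r)}|=2^{-r}|n_i|$, we have $\E|\supp n^{(r)}|\le2^{-r/2}\|n\|_*$. So we can fix $r_*$, depending only on the range of $x$, such that $n=\sum_{r\le r_*}2^r\sigma^{(r)}$ with probability at least $1/2$.

Split $G_r$ into components $\mathcal C$, joining $i$ and $i'$ when $O_r(i)$ meets $O_r(i')$. With $O_r(\mathcal C)=\bigcup_{i\in\mathcal C}O_r(i)$, let
$$
u_r=2^r\sum_{\mathcal C}1_{O_r(\mathcal C)}\sum_{i\in\mathcal C}\sigma_i^{(r)}Ab_i,\qquad
e^{(r)}=\sum_i\sigma_i^{(r)}Ab_i-2^{-r}u_r .
$$
Apply Lemma \ref{glue} to the objects $(i,\pm)$ with supports $O_r(i)$, weights $1/(2\Delta_r)$, and $\theta=1/\Delta_r$. In the resulting dictionary $u_r$ has length at most $|G_r|$ and cost at most $C|G_r|\log\Delta_r$.

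Condition on $G_r$. Then $\E|e^{(r)}_j|^4\le3V_j^2$, where $V_j$ is the sum of $W_{ji}$ over all $i$ in components with $j\notin O_r(\mathcal C)$. Let $G'$ contain each component independently with probability $1/2$. With probability at least $1/2$, no component in $G'$ has $j\in O_r(\mathcal C)$. On that event $(W^{(r)}1_{G'})_j=0$, and $(W1_{G'})_j$ has conditional mean $V_j/2$. Hence
$$
\sum_jV_j^2\le8\,\E|(W-W^{(r)})1_{G'}|^2\le8\cdot256^{-r}|G_r| .
$$
For $e=\sum_{r\le r_*}2^re^{(r)}$, H\"older's inequality gives $\|e\|_4^4\le8\sum_r128^r\|e^{(r)}\|_4^4$. By Markov's inequality there is an outcome with
$$
u:=\sum_{r\le r_*}u_r=y-R-e,\qquad \|e\|_4^4+\sum_r(r+1)^2|G_r|\le C\|n\|_* .
$$
Thus $\kappa_w^4(y)\le\kappa_w^1(u)+\|e\|_4^4$, where $w$ is the dictionary of Lemma \ref{layers}. By \eqref{res},
\begin{multline*}
\#\{j:|u_j|>4^{-r-2}\}\le\#\{j:|y_j|>4^{-r-3}\}\\
+L4^{2r+9}\sum_{i<2r+9}D_x(2^{-i})+256^{r+3}\|e\|_4^4 .
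\end{multline*}
Insert this into Lemma \ref{layers}, sum over $r$, and use \eqref{D}.
\end{proof}

\subsection{Summation over the scales}
Let $X_N^\Phi=\{f\in X_N:\int\Phi(|f|)\,d\mu\le1\}$. If $f\in X_N^\Phi$ and $t=\|f\|_\infty\ge1$, then
$$
t^2\le H^2\|f\|_2^2\le H^2\bigl(1+t^2/\Psi(t)\bigr)\le2H^2t^2/\Psi(t).
$$
Hence $\|f\|_\infty\le2t_H$ on $X_N^\Phi$.

Given a sample of $m\ge4H^2$ points, write $y=(f(\xi_j))_{j\le m}$. Call the sample {\it admissible} if
$$
\tfrac m2\|f\|_2^2\le|y|^2\le2m\|f\|_2^2\ \ \text{on }X_N,\qquad \sum_j\Phi(|y_j|)\le2m\ \ \text{on }X_N^\Phi .
$$
For such a sample put $L=m/(2H^2)$. By \eqref{Nik}, $|y_j|^2\le|y|^2/L$. So the vectors $y$ form the range of a matrix $A$ with $A^*A=LI$ and rows of norm at most $1$.

\begin{corollary}\label{budget}
For an admissible sample and $T\ge1$ there is a dictionary $w$ such that, for all $f\in X_N^\Phi$,
$$
\sum_{1/m\le h\le T}\Phi(h)\kappa_w(y/h)\le Cm\log L\Bigl(\frac{\rho(T)}L+\frac1{\sqrt L}\Bigr).
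$$
\end{corollary}

\begin{proof}
Use Proposition \ref{frame}. By \eqref{Phi}, $\sum_h\Phi(h)\min\{1,(t/h)^{q+2}\}\le C\Phi(t)$, so its last term contributes at most $Cm/L$. Let $\varphi(h)=\max_{h\le g\le T}\Phi(g)/g^2$, with $\varphi(h)=0$ for $h>T$. Then $\gamma(g)=\varphi(g)-\varphi(2g)$ lies in $[0,\Phi(g)/g^2]$. By \eqref{D}, the first term contributes at most $C\log L$ times
$$
\sum_h\varphi(h)D_x(h)\le\sum_g\gamma(g)J_x(g).
$$
Apply \eqref{J} to the set $\{j:|y_j|>g\}$, noting that $|x|^2=|y|^2/L$. The last sum is then at most
$$
\frac1L\sum_{j:\,0<|y_j|\le T}\ \sup_{|y_j|\le t\le T}\frac{|y_j|^2\Phi(t)}{t^2}
+\frac4{\sqrt L}\sum_j\sum_{g<|y_j|}\Phi(g)\Bigl(\frac{|y_j|}g\Bigr)^{1/2}.
$$
By the definition of $\Psi$, the supremum is at most $\rho(T)(1+\Phi(|y_j|))$. The sum over $g$ is at most $C\Phi(|y_j|)$.
\end{proof}

\subsection{Proof of the upper bounds: the key step}

\begin{lemma}\label{half}
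Let $m$ be even, let $w$ be a dictionary, and let $\eta\le2^{-7}$ be a power of $2$ with $\eta^2m\ge2$. There are signs with $\sum_js_j=0$ such that, for every $\Phi$ satisfying \eqref{Phi} and every $y\in\mathbb C^m$,
$$
\Bigl|\sum_js_j\Phi(|y_j|)\Bigr|\le C\eta\Bigl(m+\sum_j\Phi(|y_j|)\Bigr)+\frac C{\eta^{q+2}}\sum_{1/m\le h\le\|y\|_\infty/2}\Phi(h)\kappa_w(y/h).
$$
\end{lemma}

\begin{proof}
For each $v$ and each integer $i\in[1/\eta,2/\eta)$, give weight $\eta w(v)$ to the indicator of $T=\{j:|v_j|>i\}$, adding the weights of equal sets. This is a dictionary. Lemma \ref{LLL} with $L=\eta^{-2}$ gives signs such that $|\sum_{j\in T}s_j|\le2\eta|T|+C\eta^{-2}\log(e/w(v))$ for all these sets.

Every $t>0$ lies in exactly one interval $[ih,(i+1)h)$ with $i$ as above. Let $u$ approximate $y/h$ as in the definition of $\kappa_w$. At the coordinates where $|y_j/h-u_j|\le30$, the sets $\{|y_j|>t\}$ and $\{|u_j|>i\}$ can differ only if $||y_j|-t|\le31\eta t$. Therefore
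\begin{multline*}
\Bigl|\sum_{j:\,|y_j|>t}s_j\Bigr|\le\#\{j:||y_j|-t|\le31\eta t\}\\
+2\eta\,\#\{j:|y_j|>t/2\}+C\eta^{-2}\kappa_w(y/h).
\end{multline*}
Integrate over $\eta\le t<\|y\|_\infty$ against $d\Phi(t)$, using \eqref{Phi} and in particular $\Phi(2h/\eta)\le(2/\eta)^q\Phi(h)$. The levels $t<\eta$ contribute at most $m\Phi(\eta)\le\eta m$.
\end{proof}

\begin{proposition}\label{key}
Let $\mathfrak n\ge H^2$. Suppose that every admissible sample with $K:=m/\mathfrak n\ge C_0$ has a dictionary $w$ with
\begin{equation}\label{goal}
\sum_{1/m\le h\le t_H}\Phi(h)\kappa_w(y/h)\le C_0\,mK^{-1/4}\quad\forall f\in X_N^\Phi .
\end{equation}
Then \eqref{disc} can be achieved for every $m\ge C(q,C_0)\,\varepsilon^{-4(q+3)}\mathfrak n$.
\end{proposition}

\begin{proof}
Consider an admissible sample of even size with $K$ large. Since $L\ge K/2$, Corollary \ref{budget} gives the analogue of \eqref{goal} for the function $t^2$. Mix the two dictionaries, apply Lemma \ref{half} with $\eta\asymp K^{-1/(4q+12)}$, and keep the points with $s_j=1$. The sample mean of $\Phi(|f|)$, $f\in X_N^\Phi$, changes by at most $C(q,C_0)K^{-1/(4q+12)}$. So does the sample mean of $|f|^2$, $\|f\|_2\le1$.

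Now fix the target size $m$. Both unit balls are compact in $C(\Omega)$. By the law of large numbers, for large $k$ some sample of $2^km$ points reproduces both families of integrals within $\varepsilon/2$. Halve it $k$ times. The error bounds form a geometric series with sum at most $\varepsilon/2$, so all the intermediate samples are admissible. At the end, $\|f\|_\Phi=1$ implies $|\frac1m\sum_j\Phi(|y_j|)-1|\le\varepsilon$. Since $\Phi(t)/t$ is nondecreasing, \eqref{disc} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}{\rm(a)}]
Let $\rho=\rho(t_H)$ and $\mathfrak n=2\m\log2\rho$. Then $L=K\rho\log2\rho$, so $\rho\log L/L\le C\log K/K$. Thus Corollary \ref{budget} gives \eqref{goal}.
\end{proof}

\section{Discretization without logarithmic factors}\label{S4}

\subsection{Proof of Theorem \ref{T2}: cases (i) and (ii)}
In case (i) the function $\rho$ is bounded, and Theorem \ref{T1}(a) applies.

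In cases (ii) and (iii) we have $\Psi(t)\asymp t^2$ and $\rho(t)\asymp\omega(t)$, so $\m\asymp\Phi(H)$. We verify \eqref{goal} with $\mathfrak n=\m$. Since $\|f\|_2\le C$ on $X_N^\Phi$, there is a power of two $H'\asymp H$, $H'\ge2t_H$, such that $y=Ax$ with $|x|\le H'$ for all $f\in X_N^\Phi$.

Assume (ii), and fix an integer $r\ge2$ with $2/r<a$. Put $y'=y/H'$. By \eqref{Phi}, $\sum_j|y_j'|^q\le2m/\Phi(H')\le CK$. Fix $g\le1$. Regard $x\mapsto\operatorname{Re}(Ax)_j$ as real linear forms, and apply Lemma \ref{DK} to $x/H'$ and $-\mathrm ix/H'$ with $\delta=cg$. We get vectors $z_\nu$ with Gaussian integer entries such that $u=g^{-1}\sum_\nu M_\nu z_\nu$ satisfies $\|u-y'/g\|_\infty\le4^{-r-3}$. In particular, $\#\{j:|u_j|>4^{-r-1}\}\le CKg^{-q}$.

Order the matrices so that $\sigma_\nu$ is nondecreasing, and let $\Delta_\nu=2^\nu Kg^{-q}(2+\sigma_\nu)$. Apply Lemma \ref{glue} with $\theta=1/\Delta_\nu$ to the nonzero vectors $g^{-1}\zeta M_\nu e_i$, indexed by $i$ and $\zeta\in\mathbb Z[\mathrm i]$, with weights $ce^{-|\zeta|}/\Delta_\nu$. Then $g^{-1}M_\nu z_\nu$ has length at most $\|z_\nu\|_1$ and cost at most $C\|z_\nu\|_1\log\Delta_\nu$. Lemma \ref{layers} and \eqref{mix} give one dictionary with
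$$
\kappa_w(y'/g)\le Cg^{-2-2/r}\log^2(2K/g)\quad\text{for all }g\le1 .
$$
Since $\Phi(gH')\le Cg^{2+a}\Phi(H)$ when $gH'\ge1$, the scales $h\ge1$ contribute at most $C\Phi(H)\log^2K\le CmK^{-1/4}$ to \eqref{goal}. The scales $h\le1$ are covered by Corollary \ref{budget} with $T=1$. \qed

\subsection{Removing small coherent sets}
We turn to case (iii). The first lemma modifies a matrix so that every small set of its rows has small operator norm. The second shows that random signs then lose no logarithm.

\begin{lemma}\label{remove}
Let $A$ have rows of norm at most $1$, and let $\lambda,k\ge1$. There is a Hermitian matrix $\Theta\succeq0$ with $\Theta_{jj}\le1/\lambda$ and $\sum_i|\Theta_{ij}|\le k$ for all $j$, such that $U=(I+\Theta)^{-1}A$ has rows of norm at most $1$ and
\begin{equation}\label{soft}
\|U_T\|^2\le\lambda\quad\text{whenever }|T|\le k .
\end{equation}
\end{lemma}

\begin{proof}
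Minimize the convex function $\operatorname{tr}(AA^*(I+\Theta)^{-1})$ over $\Theta\succeq0$, subject to $\lambda\Theta_{jj}+k^{-1}\sum_i|\Theta_{ij}|\le1$ for all $j$. The feasible set is compact, and a small multiple of $I$ is strictly feasible. The gradient of the objective is $-UU^*$. By the Kuhn--Tucker theorem there are multipliers $\nu_j\ge0$, vanishing for inactive constraints, and Hermitian matrices $Z\succeq0$ and $E$ such that
\begin{gather*}
UU^*+Z=\lambda\operatorname{diag}(\nu)+E,\qquad Z\Theta=0,\\
|E_{ij}|\le\frac{\nu_i+\nu_j}{2k},\qquad E_{ij}\overline{\Theta_{ij}}=\frac{\nu_i+\nu_j}{2k}|\Theta_{ij}| .
\end{gather*}
Multiply the first identity on the right by $\Theta$ and take the diagonal. This gives $(UU^*\Theta)_{jj}\ge\nu_j/2$. On the other hand $\Theta U=A-U$, so the rows $u_j$ of $U$ and $a_j$ of $A$ satisfy
$$
\nu_j/2\le(UU^*\Theta)_{jj}=\langle u_j,a_j-u_j\rangle\le|u_j|-|u_j|^2 .
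$$
Hence $|u_j|\le1$ and $\nu_j\le1/2$. Finally, $\|(UU^*)_{TT}\|\le\lambda/2+|T|/(2k)$.
\end{proof}

\begin{lemma}\label{fock}
Let $V$ have at most $m$ rows and $\|V\|^2\le K$. Suppose that $\|V_T\|^2\le\lambda$ for $|T|\le p:=\lceil\log m\rceil$, where $m\ge2$. Then, for independent uniform signs, $\E\|V^*\operatorname{diag}(s)V\|\le C\sqrt{\lambda K}$.
\end{lemma}

\begin{proof}
Let $v_j=V^*e_j$ and $X=\sum_js_jv_jv_j^*$. We use the standard splitting into creation and annihilation operators. On vector-valued Walsh series $F=\sum_TF_T\prod_{j\in T}s_j$, multiplication by $X$ equals $\mathsf a+\mathsf a^*$, where $(\mathsf aF)_T=\sum_{j\in T}v_jv_j^*F_{T\setminus\{j\}}$. If $\deg F<p$, then
$$
\E|\mathsf aF|^2\le\lambda\sum_T\sum_{j\in T}|v_j^*F_{T\setminus\{j\}}|^2\le\lambda K\,\E|F|^2 .
$$
By duality the same bound holds for $\mathsf a^*$. Hence $\E|X^px|^2\le(4\lambda K)^p|x|^2$ for every fixed $x$. Summing over an orthonormal basis of the span of the $v_j$, we get $\E\|X\|^{2p}\le m(4\lambda K)^p$.
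\end{proof}

\subsection{The part without small coherent sets}
In the next two propositions $m$ is large in terms of $b$, and
\begin{equation}\label{par}
\begin{gathered}
\ell=\log m,\qquad k=\ell^{3/2},\qquad 2\le L\le\ell^{2b},\\
8\le K\le\ell^{1/10},\qquad \lambda=K^{1/3},\qquad \delta\ge1/m .
\end{gathered}
\end{equation}

\begin{proposition}\label{global}
Let $U$ have rows of norm at most $1$ and satisfy $\|U\|^2\le L$ and \eqref{soft}. There is a prefix code for vectors with the following property. Let $y=Ux$, and suppose that $\|y-z\|_\infty\le\delta$ and $|x|^2+|z|^2/K\le4$ for some $z$. Then for $\delta e^{\sqrt\ell}\le h\le1$ there are vectors $u_h$, encoded by $b_h$ bits, such that
$$
\sum_hh^2\bigl(b_h+\#\{j:|y_j/h-u_h(j)|>16\}\bigr)\le CK^{2/3},\qquad\sum_hh^2|\supp u_h|\le CK .
$$
\end{proposition}

\begin{proof}
At scale $h$ we may freely spend $C\log(2/h)$ bits, since $\sum_{h\le1}h^2\log(2/h)\le C$.

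We use the classical perceptron procedure. Let $V$ have rows of norm at most $\sqrt2$, and let $T$ be a set of rows. As long as $|(V(x-x'))_j|>2h$ for some $j\in T$, add to $x'$ a vector $\epsilon hV^*e_j$, $\epsilon\in\{\pm1,\pm\mathrm i\}$. For a suitable $\epsilon$ this lowers $|x-x'|^2$ by at least $h^2/2$.

\smallskip\noindent{\it Step 1: blocks of scales.}
Started from $0$, the perceptron gives for each $g\le1$ a vector $\hat y_g$, encoded by $C\ell g^{-2}$ bits, with $\|y-\hat y_g\|_\infty\le2g$. Let $(x_g,z_g)$ minimize $|x'|^2+|z'|^2/K$ under the constraints
$$
\|Ux'-z'\|_\infty\le\delta,\qquad\|Ux'-\hat y_h\|_\infty\le2h\quad(g\le h\le1).
$$
For $g>1$ the minimizer is $0$. These closed convex sets are nested and contain $(x,z)$. So the minimum $F(g)$ is at most $4$, and for $g\le g'$
$$
|x_g-x_{g'}|^2+|z_g-z_{g'}|^2/K\le F(g)-F(g').
$$
Let $\Lambda\asymp\ell^{1/5}$ be a power of $2$. Starting from the smallest scale, divide the scales into consecutive blocks $g\le h<\Lambda g$. For one block put
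$$
g'=\Lambda^{11}g,\quad d=F(g)-F(g'),\quad v=Ux_{g'},\quad\tilde x=x_g-x_{g'},\quad\tilde y=U\tilde x .
$$
The sum of $d$ over all blocks is at most $44$, and $\|y-v-\tilde y\|_\infty\le4g$. The vector $v$ is determined by the $\hat y_h$ with $h\ge g'$. It therefore takes at most $C\ell^{-3}h^{-2}$ bits at each scale $h$ of the block. This is negligible, since there are at most $2\ell$ scales in all. Also, $\tilde y$ is within $2\delta$ in $\ell_\infty$ of a vector of squared norm at most $Kd$. In particular, summing over the block,
\begin{equation}\label{count}
\sum_hh^2\#\{j:|\tilde y_j|>h\}\le CKd .
\end{equation}

\smallskip\noindent{\it Step 2: coarse location of the large entries.}
Let $S=\{j:|\tilde y_j|>6g\}$, so that $|S|\le Kd/g^2$. We construct a set $\mathcal N$, encoded by $C(1+Kdg^{-2}\ell^{-1/2})$ bits, with
\begin{equation}\label{N}
|\mathcal N|\le Kdg^{-2}e^{C\log^2\ell},\qquad\sum_{j\in S\setminus\mathcal N}|\tilde y_j|^2\le C\lambda^2d .
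\end{equation}
Since $K\Lambda^2\ell^{-1/2}\le C$, this description adds at most $Cd$ to $\sum_hh^2b_h$, beyond the free bits.

Apply the perceptron to the matrix $[U,I]$ and the vector $(\tilde x,0)$. With $\Gamma=UU^*+I$, it gives $\zeta=g\sum_{i\le n}\epsilon_ie_{j_i}$ such that
$$
n\le2d/g^2,\qquad|\zeta|^2\le d,\qquad\|\tilde y-\Gamma\zeta\|_\infty\le2g .
$$
Write $\Gamma=M+E$, where $M$ keeps the entries of modulus greater than $\ell^{-4}$. The graph of the nonzero entries of $M$ has degrees at most $\ell^C$, and $\|E\|\le\ell^C$. By \eqref{soft}, $\|M_{TT}\|\le\lambda+2$ for $|T|\le k$.

Form $\hat\zeta$ by keeping each of the $n$ terms of $\zeta$ independently with probability $\ell^{-3}$ and multiplying by $\ell^3$. Suppose that $|(E\zeta)_j|>g$. Let $X$ be the real part of $(E\hat\zeta)_j$, rotated so that $\E X>g$, and let $\sigma^2$ be its variance. The centered summands of $X$ are bounded by $g/\ell$. If $\sigma\le g/4$, Chebyshev's inequality gives $\mathbb P(X>g/2)\ge3/4$. Otherwise $\E(X-\E X)^4\le4\sigma^4$, and H\"older's inequality gives $\mathbb P(X\ge\E X)\ge1/16$.

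Take $\lceil32\ell\rceil$ independent copies of $\hat\zeta$, and let $\mathcal N_1$ be the union of the sets $\{j:|(E\hat\zeta)_j|>g/2\}$. With probability at least $1-1/m$ it contains $\{j:|(E\zeta)_j|>g\}$. The expected number of kept terms is at most $Cn/\ell^2$, and each takes $C\ell$ bits. Moreover $\E|\mathcal N_1|\le\ell^Cd/g^2$. By Markov's inequality we can fix an outcome with all three properties, up to constants.

Let $W=S\cup\supp\zeta$ and $t=\lceil\log k\rceil$. Call $j\in W$ heavy if its ball of radius $t$ in the graph induced on $W$ has more than $k$ points. Choose a maximal family of heavy points with disjoint balls. It has at most $|W|/k$ members and takes $C(1+\ell|W|/k)$ bits. Let $\mathcal N_2$ be its $(2t+1)$-neighborhood in the whole graph. This set contains all heavy points and their neighbors, and $|\mathcal N_2|\le|W|e^{C\log^2\ell}$.

Let $W'$ be the set of points of $W$ that are not heavy, and let $M'=M_{W'W'}$. For $j\in W'$ we have $(M')^te_j=(M_{TT})^te_j$, where $T$ is the ball of radius $t$ about $j$ in $W'$, and $|T|\le k$. So the columns of the Hermitian matrix $(M')^t$ have $\ell_1$-norm at most $\sqrt k(\lambda+2)^t$. It follows that $\|M'\|\le2(\lambda+2)$.

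Put $\mathcal N=\mathcal N_1\cup\mathcal N_2$. For $j\in S\setminus\mathcal N$ we have $(M\zeta)_j=(M'\zeta|_{W'})_j$ and $|\tilde y_j|\le|(M\zeta)_j|+3g$, hence $|\tilde y_j|\le2|(M\zeta)_j|$. This proves \eqref{N}.

\smallskip\noindent{\it Step 3: fine location.}
Since $\delta\le ge^{-\sqrt\ell}$, the size bound in \eqref{N} gives $|U_{\mathcal N}\tilde x|^2\le2Kd+8\delta^2|\mathcal N|\le3Kd$. Let
$$
V=U_{\mathcal N}(I+K^{-1}U_{\mathcal N}^*U_{\mathcal N})^{-1/2},\qquad
\mathcal E=\bigl\{(|(Vx')_j|^2)_{j\in\mathcal N}:|x'|\le1\bigr\}.
$$
At scales with $h^2\ge d$ we have $\|\tilde y\|_\infty\le h$, and we set $Z_h=X_h=\emptyset$. Consider the other scales, and let $d'\in[4d,8d)$ be a power of $2$. Then $(|\tilde y_j|^2)_{j\in\mathcal N}\in d'\mathcal E$. The matrix $V$ satisfies the assumptions of Lemma \ref{fock}. So Lemma \ref{BLT} provides nets $\mathcal T_n$, depending only on $\mathcal N$, and a splitting $|\tilde y_j|^2=d'(t_j'+t_j'')$ on $\mathcal N$ with
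$$
d'\|t''\|_1+\sum_n2^{n/2}\alpha_n\le Cd\sqrt{\lambda K},\qquad\alpha_n=d'\operatorname{dist}(t',\mathcal T_n).
$$
Let $n(h)$ be the least $n$ with $\alpha_n\le2^{n/2}h^2$. Let $\hat t\in\mathcal T_{n(h)}$ be nearest to $t'$, and put $Z_h=\{j\in\mathcal N:d'\hat t_j>3h^2\}$. Given $\mathcal N$, this set takes $C(2^{n(h)}+\log(2/h))$ bits.

The set $X_h=\{j\in\mathcal N:||\tilde y_j|^2-d'\hat t_j|>2h^2\}$ has at most $2^{n(h)}+\#\{j:d'|t_j''|>h^2\}$ elements. If $n(h)=n\ge1$, then $h^2<2^{-(n-1)/2}\alpha_{n-1}$. If $n(h)=0$, we use $h^2<d$. Summing geometric series, we get
$$
\sum_hh^2\bigl(2^{n(h)}+|X_h|\bigr)\le Cd\sqrt{\lambda K}.
$$
Outside $X_h$ we have $|\tilde y_j|>h$ on $Z_h$ and $|\tilde y_j|\le3h$ on $\mathcal N\setminus Z_h$.

Put $Y_h=Z_h\cup\{j:|v_j|>6h\}$. If $|v_j|>6h$, then $|y_j|>h$ or $|\tilde y_j|>h$. If $j\notin Y_h$ and $|y_j|>16h$, then $|\tilde y_j|>6h$, so $j\in X_h\cup(S\setminus\mathcal N)$. Now sum over all blocks, using \eqref{count}, \eqref{N} and $\lambda^2=\sqrt{\lambda K}=K^{2/3}$. We find
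$$
\sum_hh^2|Y_h|\le CK,\qquad\sum_hh^2\bigl(b_h'+\#\{j\notin Y_h:|y_j|>16h\}\bigr)\le CK^{2/3},
$$
where $b_h'$ is the number of bits describing $Y_h$.

\smallskip\noindent{\it Step 4: the values.}
Run one perceptron for $U$ and $x$ through the scales $h=1,\frac12,\dots$, using the set $Y_h$ at scale $h$. If it makes $n_h$ steps at scale $h$, then $\sum_hh^2n_h\le8$. Let $u_h=h^{-1}1_{Y_h}Ux'$, where $x'$ is its state after scale $h$. Then $|y_j/h-u_h(j)|\le2$ on $Y_h$.

The steps at scale $h$ form a multiset of $n_h$ symbols out of $4|Y_h|$. Since $\binom sn\le K^ne^{s/K}$, this multiset takes $b_h''\le C(1+n_h\log K+|Y_h|/K)$ bits. So $u_h$ takes $b_h=\sum_{g\ge h}(b_g'+b_g'')$ bits, and $\sum_hh^2b_h\le2\sum_hh^2(b_h'+b_h'')\le CK^{2/3}$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}: case (iii)}

\begin{proposition}\label{critical}
Assume \eqref{par}. Let $A$ have rows of norm at most $1$ and $\|A\|^2\le L$. There is a dictionary $w$ such that, whenever $y=Ax$, $|x|\le1$ and $\sum_{j:\,|y_j|>\delta}|y_j|^2\le K$, one has
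$$
\sum_{\delta\exp(\ell^{9/10})\le h\le1}h^2\kappa_w(y/h)\le CK^{3/4}.
$$
\end{proposition}

\begin{proof}
Take $\Theta$ and $U$ from Lemma \ref{remove}, and let $P=I-(I+\Theta)^{-1}$. Then $0\preceq P\preceq I$ and $P_{jj}\le\Theta_{jj}\le1/\lambda$. Write $y=z+e$ with $|z|^2\le K$, $\|e\|_\infty\le\delta$ and $|e|^2\le L$.

Let $\mathsf T_n$ be the Chebyshev polynomial of degree $n=\lceil\sqrt k\log2L\rceil$, so that $\mathsf T_n(1+2/k)\ge L$. The polynomial
$$
Q(t)=\frac1{1+t}\Bigl(1-\frac{\mathsf T_n(1-2t/k)}{\mathsf T_n(1+2/k)}\Bigr)
$$
is within $1/L$ of $1/(1+t)$ on $[0,k]$, which contains the spectrum of $\Theta$. The coefficients of $\mathsf T_n$ have absolute sum at most $3^n$, and $\|I-2\Theta/k\|_{\ell_\infty\to\ell_\infty}\le3$. So $\|Q(\Theta)\|_{\ell_\infty\to\ell_\infty}\le n9^n\le\exp(\ell^{4/5})$. Consequently
$$
(I+\Theta)^{-1}e=e'+e'',\qquad\|e'\|_\infty\le\delta':=\delta\exp(\ell^{4/5}),\qquad|e''|\le1 .
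$$

We treat the three terms of $y=Ux+Pz+Pe$ in turn.

The vector $Ux=(I+\Theta)^{-1}y$ is within $\delta'$ in $\ell_\infty$ of a vector of norm at most $\sqrt K+1$. So Proposition \ref{global} applies with $\delta'$ in place of $\delta$. By Kraft's inequality its code defines a dictionary in which $u_h$ has length at most $1$ and cost at most $b_h$.

Next, $Pz=A'x'$ with $A'=(\lambda P)^{1/2}$ and $|x'|^2\le K/\lambda$. The rows of $A'$ have norm at most $1$, and $\|A'\|^2\le\lambda$. Proposition \ref{frame} and \eqref{D} give a dictionary $w'$ with
$$
\sum_hh^2\kappa^4_{w'}(Pz/h)\le CK^{2/3}\log K .
$$
Delete the entries of modulus at most $5$ from all vectors of $w'$, adding the weights of vectors that become equal. The tolerance becomes $9$, and the approximants $u_h'$ now satisfy $\sum_hh^2|\supp u_h'|\le CK$.

Finally, $Pe=e-e'-e''$ gives $\sum_hh^2\#\{j:|(Pe)_j|>h\}\le C$.

Combine the decompositions of $u_h$ and $u_h'$ by Lemma \ref{glue} with $\theta=1/K$. The total tolerance is $16+9+1\le30$, and the required sum is at most $CK^{2/3}\log^2K$.
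\end{proof}

We return to an admissible sample with $K=m/\m$ large, and verify \eqref{goal} under (iii). Put
$$
T_i=(H')^{2^{-i}},\qquad K_i=C_1L/\omega(T_i),
$$
with a large constant $C_1$. Then $K_0\asymp K$, and $K_i\ge c2^{ai}K$ as long as $T_i\ge2$. If $K_0\ge\log^2L$, Corollary \ref{budget} already gives \eqref{goal}.

Otherwise $L/\log^2L\le C(\log H')^b$. Since $L\ge K/2$ is large, so is $H$. Hence $\ell=\log m\asymp\log H$ and $L\le\ell^{2b}$. Let $i_*$ be the least $i$ with $K_i\ge\log^2L$. Then $2^{i_*}\le C(\log\ell)^{2/a}$, so $T_{i_*+1}\ge\exp(\ell^{9/10})$. By Corollary \ref{budget}, the scales $h\le T_{i_*}$ contribute at most
$$
Cm\log L\,\bigl(K_{i_*}^{-1}+L^{-1/2}\bigr)\le CmK^{-1/4}.
$$

Let $i<i_*$. Then $8\le K_i\le\ell^{1/10}$. Since $\omega(T_i)\le C\omega(T_{i+2})$, for $f\in X_N^\Phi$ we have
$$
\sum_{j:\,|y_j|>T_{i+2}}|y_j|^2\le\frac{Cm}{\omega(T_i)}\le K_i(H')^2,
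$$
provided $C_1$ is large enough. Apply Proposition \ref{critical} to $y/H'$, with $K_i$ in place of $K$ and $\delta=T_{i+2}/H'$. As $T_{i+1}=T_{i+2}^2$, we obtain a dictionary $w_i$ with
$$
\sum_{T_{i+1}<h\le T_i}\Phi(h)\kappa_{w_i}(y/h)\le C\omega(T_i)H^2K_i^{3/4}\le CmK_i^{-1/4}\le C2^{-ai/4}mK^{-1/4}.
$$
Mixing these dictionaries by \eqref{mix} gives \eqref{goal}. Proposition \ref{key} completes the proof of Theorem \ref{T2}. \qed

\section{Lower bounds}\label{S5}

We prove Theorem \ref{T1}(b), using finite probability spaces. Condition \eqref{Nik} means that $k_X:=\sum_i|u_i|^2\le H^2$ for an orthonormal basis $(u_i)$ of the space $X$.

It suffices to construct examples $X$ of dimension $n\le N$. Indeed, if $n<N$, pass to $\Omega\times\{\pm1\}^{N-n}$ and add the functions $\phi\epsilon_i$, where $\epsilon_i$ are the coordinate signs and $\phi^2=(H^2-k_X)/(H^2-n)$. They are orthonormal and orthogonal to $X$, and \eqref{Nik} is preserved.

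First let $X$ be spanned by $1_E$, where $\mu(E)=H^{-2}$. The sample must meet $E$. So \eqref{disc} gives $1/\Phi^{-1}(m)\le\frac32/\Phi^{-1}(H^2)$, whence $m\ge cH^2$.

\begin{lemma}\label{lower}
Let $1\le r\le N-1$ be an integer, $t\ge1$, and $r\Psi(t)\le H^2$. There is a space $X_N$ satisfying \eqref{Nik} for which \eqref{disc} with $\varepsilon=1/2$ forces $m\ge c\,r\Phi(t)$.
\end{lemma}

\begin{proof}
Choose $u\in[1,t]$ with $\Psi(t)=(t/u)^2\Phi(u)$. If $t\le40u$, then $r\Phi(t)\le CH^2$, and the preceding example suffices. Otherwise put $t'=t/40>u$. Take disjoint sets $E_i,F_i$, $1\le i\le r$, with
$$
\mu(E_i)=\frac1{2r\Phi(u)},\qquad\mu(F_i)=\frac1{2r\Phi(t')},\qquad\text{and let}\quad f_i=\frac u{20}1_{E_i}+t'1_{F_i}.
$$
Let $f_0$ equal $\pm u$ on each $E_i$, with mean zero there, and vanish elsewhere. The functions $f_0,\dots,f_r$ are orthogonal. Their span $X$ has $k_X\le r\Psi(t)/2$ on $F_i$ and $k_X\le4r\Phi(u)$ on $E_i$, so $k_X\le H^2$. Also $\|f_0\|_\Phi\le1$ and $\|f_1+\dots+f_r\|_\Phi\le1$.

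Suppose that the sample misses more than half of the sets $F_i$, and let $f$ be the sum of the corresponding $f_i$. Then $\int\Phi(|f|)\,d\mu\ge1/4$, so $\|f\|_\Phi\ge1/4$. On the sample, however, $|f|\le|f_0|/20$. So $\|f\|_{\Phi,{\bf x}}\le3/40<1/8$, contrary to \eqref{disc}.

Thus the sample meets at least $r/2$ of the sets $F_i$. Since $\|f_1+\dots+f_r\|_{\Phi,{\bf x}}\le3/2$, we get $m\ge\frac r2\Phi(2t'/3)\ge c\,r\Phi(t)$.
\end{proof}

Taking $r=1$ and $t=H$ gives $m\ge c\,\Phi(H)$. Finally, let $t\le t_H$ satisfy $\Phi(t)/\Psi(t)=\rho(t_H)$, and take
$$
r=\min\{N-1,\lfloor H^2/\Psi(t)\rfloor\}\ge\frac N{2\Psi(t)} .
$$
Then $m\ge cN\rho(t_H)=c\,\m/B$. Choosing the best of the three examples proves Theorem \ref{T1}(b). \qed

\begin{thebibliography}{9}

\bibitem{BL} W. Bednorz and R. Lata{\l}a, {\it On the boundedness of Bernoulli processes}, Ann. of Math. {\bf180} (2014), 1167--1203.

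\bibitem{DK1} F. Dai and E. Kosov, {\it Linear-size simultaneous equal-weight sampling discretization in $L_p$ for $0<p\le2$}, arXiv:2612.13781.

\bibitem{DK2} F. Dai and E. Kosov, {\it Equal-weight sampling discretization of $L_p$ norms for $p>2$}, arXiv:2612.13782.

\bibitem{KT} E. Kosov and S. Tikhonov, {\it Sampling discretization in Orlicz spaces}, arXiv preprint, June 2024.

\bibitem{MSS} A. Marcus, D. Spielman and N. Srivastava, {\it Interlacing families II: mixed characteristic polynomials and the Kadison--Singer problem}, Ann. of Math. {\bf182} (2015), 327--350.

\bibitem{PT} D. M. Pellegrino and E. V. Teixeira, {\it Sharp discretization of $L_p$ norms}, arXiv:2611.40087.

\bibitem{RR} V. Reis and T. Rothvoss, {\it Linear-size $\ell_1$ sparsifiers}, arXiv:2606.28147.

\bibitem{Tal} M. Talagrand, {\it Upper and Lower Bounds for Stochastic Processes}, Springer, 2014.

\end{thebibliography}
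\end{document}
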